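\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\T{\mathsf T}
\def\M{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the massless electron limit]
{A short proof of the massless electron limit of the Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flynn and Guo showed that, as the electron mass tends to zero, the two-species
Vlasov-Poisson-Landau system reduces to a kinetic equation for the ions, coupled to
Maxwell-Boltzmann electrons. We give a short proof of their theorem, in the same norms
and with the same rates. It rests on two linear estimates. A drift-diffusion estimate
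constructs the solutions and controls the ion error. An $L^2$ hypocoercive estimate,
taken around the Maxwellian that matches the weight in use, controls the electrons
for all weights and derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The electrons of a plasma are far lighter than its ions, and they reach thermal
equilibrium while the ions have barely moved. Models of ion dynamics therefore often
replace the electron equation by the Maxwell-Boltzmann law. To justify this, one has to
pass to a singular limit in a two-species kinetic system.

Degond and Lucquin-Desreux \cite{DLD} expanded the collision operators formally in the
mass ratio. The limit was studied with Fokker-Planck collisions in \cite{BD,H}, and
with Boltzmann collisions in \cite{BGNS}, where regularity is assumed and collisions
between the species are left out. Flynn and Guo \cite{FG} obtained the limit for the
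full Vlasov-Poisson-Landau system, with rates. Flynn \cite{F} then proved local
well-posedness of the limiting system for data with some velocity regularity. To our
knowledge, the proof of convergence in \cite{FG} is the only one available. Our purpose
is to give a simpler one. All references to \cite{FG} are to its arXiv version.

\subsection{The rescaled Vlasov-Poisson-Landau system}

Let $x\in\mathbf T^3=(\mathbf R/\mathbf Z)^3$, and let $\eps^2\le 1$ be the mass ratio.
We write $v\in\mathbf R^3$ for the ion velocity and $\xi\in\mathbf R^3$ for the rescaled
electron velocity; operators defined in $v$ act on the electrons in $\xi$. Let
$\Phi(z)=|z|^{-1}(I-|z|^{-2}z\otimes z)$. For $\lambda>0$ put
\begin{gather*}
a_\lambda[G](v)=\lambda(\Phi*G)(\lambda v),\qquad
b_\lambda[G](v)=((\nabla\cdot\Phi)*G)(\lambda v),\\
Q_\lambda(G,u)=\nabla_v\cdot\big(a_\lambda[G]\nabla_vu-b_\lambda[G]u\big).
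\end{gather*}
We omit the index $\lambda=1$. Then $Q$ is the Landau operator, and a change of variables
shows that $Q_\eps$ and $Q_{1/\eps}$ are the operators $Q^\eps_{-+}$ and $Q^\eps_{+-}$ of
\cite{FG}. With $\T_\phi=v\cdot\nabla_x+\nabla_x\phi\cdot\nabla_v$, $\rho_u=\int u\,dv$
and $n_\pm=\rho_{F_\pm}$, the system is
\begin{equation}\label{VPL}
\begin{aligned}
(\partial_t+\T_{-\phi})F_+&=Q(F_+,F_+)+Q_\eps(F_-,F_+),\\
(\eps\partial_t+\T_{\phi})F_-&=Q(F_-,F_-)+Q_{1/\eps}(F_+,F_-),\\
-\Delta_x\phi&=4\pi(n_+-n_-).
\end{aligned}
\end{equation}
The dependence of the unknowns on $\eps$ is implicit. The two total masses are conserved,
and the last equation requires them to be equal. Since $\Phi(z)z=0$, testing with $|v|^2$
and $|\xi|^2$ shows that the energy
\[
W=\iint\frac{|v|^2}2F_++\iint\frac{|\xi|^2}2F_-+\frac1{8\pi}\int|\nabla_x\phi|^2
\]
is conserved too.

Let $\mu_q(\xi)=(q/2\pi)^{3/2}e^{-q|\xi|^2/2}$. In the limit, the electron distribution is
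$\M^0=\mu_{\beta(t)}e^{\beta(t)\phi^0}$, and the ions, whose mass is normalized to one, solve
\begin{equation}\label{ion}
\begin{gathered}
(\partial_t+\T_{-\phi^0})F_+^0=Q(F_+^0,F_+^0),\qquad
-\Delta_x\phi^0=4\pi(n_+^0-e^{\beta\phi^0}),\\
W^0:=\iint\frac{|v|^2}2F^0_++\frac3{2\beta}+\frac1{8\pi}\int|\nabla_x\phi^0|^2
\quad\text{is constant.}
\end{gathered}
\end{equation}
(The force has the sign inherited from \eqref{VPL}, as in the proofs of \cite{FG}. The
opposite sign in the introduction of \cite{FG} is a misprint.)

\subsection{Main result}

We write $\|\cdot\|$ for the $L^2$ norm in the phase space variables that are present, and
$\langle v\rangle=(1+|v|^2)^{1/2}$. Let $\sigma_\lambda=a_\lambda[\mu_1]$, $\sigma=\sigma_1$, and
\[
|g|_\lambda^2=\int\big\{(\sigma+\sigma_\lambda)\nabla_vg\cdot\nabla_vg
+\langle v\rangle^{-1}g^2\big\}dv,\qquad [g]_\lambda^2=\int|g|_\lambda^2\,dx .
\]
The ions are measured by
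\begin{align*}
\|u\|_{\mathfrak E}^2&=\|\langle v\rangle^{15}u\|^2+\|\langle v\rangle^{10}\langle\nabla_x\rangle^3u\|^2,&
\|u\|_{\mathfrak D}^2&=[\langle v\rangle^{15}u]_1^2+[\langle v\rangle^{10}\langle\nabla_x\rangle^3u]_1^2,\\
\|u\|_{\mathfrak E'}^2&=\|\langle v\rangle^{10}u\|^2+\|\langle v\rangle^{5}\langle\nabla_x\rangle^3u\|^2 .
\end{align*}
The subscript $in$ marks values at $t=0$. Given $\eta>0$, let $q_j=e^{j\eta}\beta_{in}$, and
for $j=1,2$ let
\begin{align*}
\mathscr E_j&=\|e^{q_{j+1}|\xi|^2/4}(F_--\M^0)\|^2+\|e^{q_j|\xi|^2/4}\langle\nabla_x\rangle^3(F_--\M^0)\|^2,\\
\mathscr D_j&=[e^{q_{j+1}|\xi|^2/4}(F_--\M^0)]_{1/\eps}^2+[e^{q_j|\xi|^2/4}\langle\nabla_x\rangle^3(F_--\M^0)]_{1/\eps}^2 .
\end{align*}
These are the quantities of \cite{FG}, up to constant factors and, in the case of
$\mathfrak D$, a term bounded by the $\mathfrak E$ norm.

\begin{theorem}\label{main}
Let $(F_+^0,\beta,\phi^0)$ be a weak solution of \eqref{ion} on $[0,T_0]$ with
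$0\le F^0_+\in C_t\mathfrak E\cap L^2_t\mathfrak D$, $\beta\in C_t$, $\phi^0\in C_tH^5$, and
\[
\|1/n_+^0(t)\|_{L^\infty}+\|F_+^0(t)\|_{\mathfrak E}+|\ln\beta(t)|\le M\qquad(0\le t\le T_0).
\]
There are $\eta,\kappa,\delta_0,c\in(0,1)$, depending only on $M$, with the following
property. Let $\hat T=\min(T_0,\kappa)$. Take data $0\le F_{\pm,in}\in\mathfrak E$ of equal
mass, and set
\[
d=\|F_{+,in}-F^0_{+,in}\|_{\mathfrak E'}+|W-W^0|,\qquad \Xi=\eps^2+d^2+\eps\mathscr E_{2,in}.
\]
If $\eps+d+\mathscr E_{2,in}\le\delta_0$, then \eqref{VPL} has a solution
$0\le F_\pm\in C([0,\hat T];\mathfrak E)\cap L^2([0,\hat T];\mathfrak D)$ with these data, and
on $[0,\hat T]$
\begin{gather}
\sup_t\|F_+-F_+^0\|_{\mathfrak E'}^2+\eps\sup_t\mathscr E_2+\int_0^{\hat T}\mathscr D_2\,dt\lesssim_M\Xi,\label{est1}\\
\mathscr E_1(t)\lesssim_M(\mathscr E_{2,in}+\eps)e^{-c(t/\eps)^{2/3}}+\eps^{5/3}t^{1/3}+\Xi.\label{est2}
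\end{gather}
In particular, we have the following two cases.

\noindent (i) If $d+\mathscr E_{2,in}\lesssim_M\eps$ and $\eps$ is small in terms of $M$, then
\begin{gather*}
\sup_t\|F_+-F_+^0\|_{\mathfrak E'}\lesssim_M\eps,\qquad
\eps\sup_t\mathscr E_2+\int_0^{\hat T}\mathscr D_2\,dt\lesssim_M\eps^2,\\
\mathscr E_1(t)\lesssim_M\eps e^{-c(t/\eps)^{2/3}}+\eps^{5/3}t^{1/3}+\eps^2 .
\end{gather*}
(ii) If $F_{+,in}=F^0_{+,in}$, $W=W^0$ and $\mathscr E_{2,in}\le\delta^2$, where
$\eps\le\delta\le\delta_0/2$, then
\begin{gather*}
\sup_t\|F_+-F_+^0\|_{\mathfrak E'}\lesssim_M\sqrt\eps\,\delta+\eps,\qquad
\eps\sup_t\mathscr E_2+\int_0^{\hat T}\mathscr D_2\,dt\lesssim_M\eps(\delta^2+\eps),\\
\mathscr E_1(t)\lesssim_M\delta e^{-c(t/\eps)^{2/3}}+\eps^{5/3}t^{1/3}+\eps\delta .
\end{gather*}
\end{theorem}

\begin{remark}
Parts (i) and (ii) give the two parts of \cite[Theorem 1.1]{FG}. The condition $W=W^0$ in (ii)
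is the kinetic energy condition imposed there. Two points about the printed hypotheses of that
theorem need comment.

Its part (ii) has $\mathscr E_{2,in}\le\delta$ with $\delta$ depending only on $M$. This is
covered by using $\sqrt\delta$ above, since then $\sqrt\delta\lesssim_M\delta$.

Its part (i) is printed with $\|F_{+,in}-F^0_{+,in}\|_{\mathfrak E'}+\mathscr E_{2,in}\le M\eps$,
but the proof in \cite[Section 6]{FG} uses $\mathscr E_{2,in}^{1/2}\lesssim_M\eps$. That bound
implies $d\lesssim_M\eps$, so (i) applies. Without the square root, the condition
$W-W^0=O(\eps)$ is necessary. Indeed, if the conclusions of (i) hold on a fixed interval, then
at some time $\|F_+-F_+^0\|_{\mathfrak E'}+\mathscr D_2^{1/2}=O(\eps)$, and we may evaluate
$W-W^0$ at that time. The condition is not automatic: take $F_{+,in}=F^0_{+,in}$ and
$F_{-,in}=\M^0_{in}+\sqrt\eps\chi(\xi)$, where $\chi\in C_c^\infty$ is small, $\int\chi=0$ and
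$\int|\xi|^2\chi\ne0$. Thus, among the data allowed by the printed hypothesis, we obtain the
stated rates for all those for which they are true.
\end{remark}

\subsection{Methodology and outline}

We take several ideas from \cite{FG}: the function spaces, the two-sided bound on the diffusion
matrix, the treatment of the drift in $Q_\eps$, the use of an intermediary Maxwellian $\M$, and
the observation that the ions damp the electron momentum. No result of \cite{FG} or \cite{F} is
used. The simplification comes from four changes.

First, for the weight $e^{q|\xi|^2/4}$ we linearize around $N=\mu_qe^{q\phi}$ instead of $\M$.
In $L^2(1/N)$, transport is exactly skew and the linearized collisions are exactly symmetric,
while $\M-N$ only contributes a small source. So a single $L^2$ estimate, Lemma \ref{hypo},
serves for every weight and every derivative. It replaces the perturbed collision operators and
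the separate energy and macroscopic estimates of \cite[Section 5]{FG}.

Second, an $L^3$ bound shows that the drift in $Q_{1/\eps}$ is a perturbation of size $\eps$,
with no velocity regularity required of $F_+$. Hence the ion dissipation never enters the
electron estimate.

Third, both species then depend on $F_+$ only through its $\mathfrak E'$ norm and its density.
We therefore need no uniform estimate on $F_+$ in $\mathfrak E$, only one on $F_+-F_+^0$.

Fourth, we give $\M$ the total energy of the solution, rather than a prescribed initial
temperature. One use of the inverse function theorem yields all its properties, and (i) and (ii)
follow from the same argument.

The other tools are known. The functional in Lemma \ref{hypo} is of the type introduced by
Dolbeault, Mouhot and Schmeiser \cite{DMS}, with the field energy included as in \cite{ADLT}.
Putting the potential in the weight is due to Guo \cite{G12}. The velocity splitting that gives
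stretched exponential decay comes from \cite{C,SG}. Apart from standard analysis, we quote only
the coercivity of the linearized Landau operator, stated in \eqref{guo}.

Section \ref{sec:pre} bounds the collision operators and constructs solutions for fixed $\eps$.
(This construction is omitted in \cite{FG}, and the one in \cite{F} needs more regularity.)
Sections \ref{sec:ion} and \ref{sec:el} treat the ions and the electrons. Section
\ref{sec:proof} closes the argument.

\section{Preliminaries}\label{sec:pre}

\subsection{Lower and upper bounds on the coefficients}

Write $\|G\|_{L^2_5}=\|\langle v\rangle^5G\|_{L^2_v}$ and
$\mathsf s(v,y)=\langle v\rangle^{-3}(|y|^2+|v\times y|^2)$. Recall that
$\nabla\cdot\Phi=-2z/|z|^3$ and $\nabla\cdot b[G]=-8\pi G$. Part (i) below is a form of
\cite[Lemma 3.2]{FG}. We prove the lower bound by removing a thin set, in the manner of \cite{DV}.

\begin{lemma}\label{coef}
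(i) We have $|a[G]y\cdot y|\lesssim\|G\|_{L^2_5}\,\mathsf s(v,y)$. If $G\ge0$, $\int G\ge1/K$ and
$\|G\|_{L^2_5}\le K$, then $a[G]y\cdot y\gtrsim_K\mathsf s(v,y)$. In particular,
$\sigma y\cdot y\sim\mathsf s(v,y)$.

(ii) We have $\|b[G]\|_{L^\infty}\lesssim\|G\|_{H^1}$, and
\[
|b[G]|\lesssim\langle v\rangle^{-2}\|G\|_{L^2_5}+\langle v\rangle^{-3}Z,\qquad\text{where }
\|Z\|_{L^3}+\|Z\|_{L^6}\lesssim\|G\|_{L^2_5}.
\]
\end{lemma}

\begin{proof}
Let $|y|=1$, so that $\Phi(z)y\cdot y=|z\times y|^2/|z|^3$. Split each convolution according to
whether $|v-v'|\ge\langle v\rangle/2$. Where this holds, the two kernels are bounded by
$C\mathsf s(v,y)\langle v'\rangle^2$ and $C\langle v\rangle^{-2}$. Elsewhere
$\langle v'\rangle\ge\langle v\rangle/2$, so the contributions are at most
$C\langle v\rangle^{-3}\,|\cdot|^{-k}*(\langle\cdot\rangle^3|G|)$, with $k=1$ and $k=2$
respectively. For $k=1$ this convolution is $O(\|G\|_{L^2_5})$ by Cauchy-Schwarz. For $k=2$ we
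call it $Z$ and apply the Hardy-Littlewood-Sobolev inequality to
$\langle v\rangle^3G\in L^{3/2}\cap L^2$. The $L^\infty$ bound follows from
$|z|^{-2}\in L^{6/5}+L^2$ and $H^1\subset L^6$.

For the lower bound, choose $R=R(K)$ so that $G$ has mass at least $1/(2K)$ in the ball $B_R$.
The tube $\{v':|(v-v')\times y|\le r\}$ meets $B_R$ in a set of volume at most $2\pi r^2R$. For
small $r=r(K)$, this set carries mass at most $1/(4K)$, by Cauchy-Schwarz. On the rest of $B_R$,
\[
|(v-v')\times y|\ge\max(r,|v\times y|-R)\gtrsim_K1+|v\times y|,\qquad
|v-v'|\lesssim_K\langle v\rangle .
\]
Hence $\Phi(v-v')y\cdot y\gtrsim_K\mathsf s(v,y)$ on a set of mass at least $1/(4K)$.
\end{proof}

\subsection{Weighted estimates}

A \emph{weight} is a function $w=\langle v\rangle^m$ with $0\le m\le15$, or $w=e^{q|v|^2/4}$ with
$0<q\le2e^M$. Gaussian weights are used only with $\lambda\ge1$. Put $\zeta=\nabla\ln w$. Lemma
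\ref{coef} gives, uniformly in $\lambda$,
\begin{equation}\label{sig}
|\sigma_\lambda|\lesssim\frac{\lambda}{\langle\lambda v\rangle},\qquad
\sigma_\lambda v\cdot v\lesssim\frac1{\lambda\langle\lambda v\rangle},\qquad
(\sigma+\sigma_\lambda)\zeta\cdot\zeta\lesssim\frac1{\langle v\rangle}.
\end{equation}
As $|\sigma_\lambda|\lesssim|v|^{-1}$, a Schwartz function is bounded in $|\cdot|_\lambda$
uniformly in $\lambda$. From $\sigma\gtrsim\langle v\rangle^{-3}I$ and Hardy's inequality,
\begin{equation}\label{hardy}
\|\langle v\rangle^{-3/2}g\|_{H^1}+\||v|^{-1}\langle v\rangle^{1/2}g\|\lesssim|g|_1\lesssim|g|_\lambda .
\end{equation}
Let $|\cdot|_{\lambda,*}$ be the norm dual to $|\cdot|_\lambda$ for the $L^2$ pairing, and let
$[\,\cdot\,]_{\lambda,*}$ be its $L^2_x$ norm. For a vector field $V$ and a test function $z$,
\begin{equation}\label{div}
\langle w\nabla\cdot V,z\rangle=-\int wV\cdot(\nabla z+\zeta z),\qquad\text{so}\qquad
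|w\nabla\cdot V|_{\lambda,*}\lesssim\|\langle v\rangle^{3/2}wV\|.
\end{equation}

\begin{lemma}\label{forms}
Let $g=wu$, $a_\lambda=a_\lambda[G]$ and $b_\lambda=b_\lambda[G]$. Except in (iii), the
constants below do not depend on $\lambda$.
\begin{enumerate}
\item[(i)] We have $|w\nabla\cdot(a_\lambda\nabla u)|_{\lambda,*}\lesssim\|G\|_{L^2_5}|g|_\lambda$ and
\[
\langle w\nabla\cdot(a_\lambda\nabla u),g\rangle\le-\int a_\lambda\nabla g\cdot\nabla g+C\|G\|_{L^2_5}\|g\|^2 .
\]
\item[(ii)] If $\lambda\ge1$, then
$|w\nabla\cdot(a_\lambda v\,u)|_{\lambda,*}+|w\nabla\cdot(b_\lambda u)|_{\lambda,*}
\lesssim\lambda^{-1}\|G\|_{L^2_5}|g|_1$.
\item[(iii)] We have
$|w\nabla\cdot(b_\lambda u)|_{\lambda,*}\lesssim_\lambda\|G\|_{L^2_5}\|\langle v\rangle^{-1/2}g\|^{1/2}|g|_1^{1/2}$.
\item[(iv)] If $\lambda\le1$, then
$|w\nabla\cdot(b_\lambda u)|_{\lambda,*}\lesssim\|G\|_{H^1}\|\langle v\rangle^{3/2}g\|$ and
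\[
|\langle w\nabla\cdot(b_\lambda u),g\rangle|\lesssim\|\langle v\rangle^3G\|_{H^1}
\big(\|g\|^2+\|g\|^{3/2}|g|_\lambda^{1/2}\big).
\]
\end{enumerate}
Consequently, with a constant that is uniform for $\lambda\ge1$,
\begin{equation}\label{Q}
|wQ_\lambda(G,u)|_{\lambda,*}\le C_\lambda\|G\|_{L^2_5}|wu|_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
(i) The pairing with $z$ equals $-\int a_\lambda(\nabla g-\zeta g)\cdot(\nabla z+\zeta z)$. Use
$\pm a_\lambda\lesssim\|G\|_{L^2_5}\sigma_\lambda$ and \eqref{sig}. When $z=g$, the cross terms cancel.

(ii) The first term is at most $C\|G\|_{L^2_5}\|(\sigma_\lambda v\cdot v)^{1/2}g\|$. Here
$\sigma_\lambda v\cdot v\lesssim\lambda^{-2}|v|^{-1}$, and \eqref{hardy} applies. By \eqref{div}
and Lemma \ref{coef}, the second term is at most a constant times
\begin{equation}\label{drift}
\|G\|_{L^2_5}\|\langle v\rangle^{3/2}\langle\lambda v\rangle^{-2}g\|+\|Z(\lambda v)\langle v\rangle^{-3/2}g\|.
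\end{equation}
Now $\langle\lambda v\rangle^{-2}\le(\lambda|v|\langle v\rangle)^{-1}$ and
$\|Z(\lambda\,\cdot)\|_{L^3}=\lambda^{-1}\|Z\|_{L^3}$. We conclude by \eqref{hardy} and $H^1\subset L^6$.

(iii) The bound \eqref{drift} holds for every $\lambda$, with a constant depending on $\lambda$.
This time use $Z\in L^6$ and $\|\cdot\|_{L^3}\lesssim\|\cdot\|^{1/2}\|\cdot\|_{H^1}^{1/2}$.

(iv) The first bound follows from \eqref{div} and Lemma \ref{coef}. Integrating by parts,
\[
-\langle w\nabla\cdot(b_\lambda u),g\rangle=\int b_\lambda\cdot\zeta\,g^2+4\pi\lambda\int G(\lambda v)g^2 ,
\]
and $\zeta$ is bounded because $w$ is polynomial. Let $\tilde g=\langle\lambda v\rangle^{-3/2}g$.
Since $\sigma_\lambda\gtrsim\lambda\langle\lambda v\rangle^{-3}I$, we have
$\|\nabla\tilde g\|\lesssim\lambda^{-1/2}|g|_\lambda$. So the last term is at most a constant times
\[
\lambda^{1/2}\|\langle v\rangle^3G\|_{L^6}\|\tilde g\|_{L^{12/5}}^2
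\lesssim\lambda^{1/4}\|\langle v\rangle^3G\|_{H^1}\|g\|^{3/2}|g|_\lambda^{1/2}.\qedhere
\]
\end{proof}

To handle $x$ derivatives, we give each order its own weight. A \emph{scale} is a family
$\mathbf w=(w_0,\dots,w_3)$ with $w_k=w_0^{1-k/3}w_3^{k/3}$. We use four scales, with endpoints
$(w_0,w_3)$ given by
\[
\mathbf p:(\langle v\rangle^{15},\langle v\rangle^{10}),\qquad
\mathbf p':(\langle v\rangle^{10},\langle v\rangle^{5}),\qquad
\mathbf q_j:(e^{q_{j+1}|v|^2/4},e^{q_j|v|^2/4}),\quad j=1,2.
\]
We always assume $e^{3\eta}\le5/4$. Put
$\|u\|_{\mathbf w}^2=\sum_{|\alpha|\le3}\|w_{|\alpha|}\partial_x^\alpha u\|^2$, and define
$[u]_{\mathbf w,\lambda}$ and $[u]_{\mathbf w,\lambda,*}$ in the same way. By \eqref{sig},
division by a weight is bounded for $|\cdot|_\lambda$. Thus
\begin{equation}\label{gap}
|w_ku|_\lambda\lesssim|w_{k-1}u|_\lambda,\qquad\text{and also}\qquad
\langle v\rangle^{3/2}w_k\lesssim w_{k-1}.
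\end{equation}
For Gaussian scales, any power may replace $3/2$, with a constant depending on $\eta$.
Plancherel's theorem, \eqref{gap} and the inequality $w_ks^k\le w_0+w_3s^3$ for $s\ge0$ give
\begin{gather*}
\|u\|_{\mathfrak E}\sim\|u\|_{\mathbf p},\qquad\|u\|_{\mathfrak E'}\sim\|u\|_{\mathbf p'},\qquad
\|u\|_{\mathfrak D}\lesssim[u]_{\mathbf p,1},\\
\mathscr E_j\sim\|F_--\M^0\|_{\mathbf q_j}^2,\qquad\mathscr D_j\lesssim[F_--\M^0]_{\mathbf q_j,1/\eps}^2 .
\end{gather*}
Finally, let $\Gamma$ be a bounded bilinear map between Hilbert spaces. For functions of $x$ with
values in these spaces, and $1\le|\alpha|=k\le3$,
\begin{equation}\label{leib}
\begin{gathered}
\|\Gamma(F,u)\|_{L^2_x}\lesssim\|F\|_{H^2_x}\|u\|_{L^2_x},\\
\|\partial_x^\alpha\Gamma(F,u)-\Gamma(F,\partial_x^\alpha u)\|_{L^2_x}\lesssim\|F\|_{H^3_x}\|u\|_{H^{k-1}_x}.
\end{gathered}
\end{equation}
This is Leibniz's rule together with $H^2\subset L^\infty$ and $H^1\subset L^4$. It turns the
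bilinear bounds above into product and commutator estimates.

\subsection{Well-posedness}

Call $F(t,x,v)$ \emph{$K$-admissible} if $F\ge0$, $\|F(t)\|_{H^3_xL^2_5}\le K$ and $\rho_F\ge1/K$.
Note that $\mathfrak E'\subset H^3_xL^2_5$.

\begin{proposition}\label{linear}
Let $F,F'$ be $K$-admissible on $[0,T]$, with $T\le K$, and let $\|\phi(t)\|_{H^4}\le K$. Let
$\mathbf w$ be a scale. If it is Gaussian, assume also $|\partial_t\phi|\le K$. Whenever the right
side of \eqref{linest} is finite, the problem
\[
(\partial_t+\T_\phi)u=Q(F,u)+Q_\lambda(F',u)+S,\qquad u(0)=u_{in},
\]
has a solution which is continuous in time for $\|\cdot\|_{\mathbf w}$ and satisfies
\begin{equation}\label{linest}
\sup_{[0,T]}\|u\|_{\mathbf w}^2+\int_0^T[u]_{\mathbf w,\lambda}^2\,dt
\le C_{K,\mathbf w,\lambda}\Big(\|u_{in}\|_{\mathbf w}^2+\int_0^T[S]_{\mathbf w,\lambda,*}^2\,dt\Big).
\end{equation}
It is the only weak solution with $\|u\|+[u]_\lambda\in L^2_t$, and it is nonnegative if
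$u_{in}\ge0$ and $S=0$. If $\lambda\le1$ and
$\int_0^T\|\langle v\rangle^3F'\|_{H^3_xH^1_v}^2dt\le K$, the constant does not depend on $\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (one weight).} Let $\mathcal V$ be the Hilbert space with squared norm
$\int_0^T(\|g\|^2+[g]_\lambda^2)dt$. If $g\in\mathcal V$ and $(\partial_t+\T_\phi)g\in\mathcal V^*$,
then $g\in C_tL^2$ and
\begin{equation}\label{ident}
\tfrac12\tfrac d{dt}\|g\|^2=\langle(\partial_t+\T_\phi)g,g\rangle,\qquad
\tfrac12\tfrac d{dt}\|g^-\|^2=\langle(\partial_t+\T_\phi)g,g^-\rangle,
\end{equation}
where $g^-=\min(g,0)$. To see this, cut off in $v$. The commutator with $\T_\phi$ tends to zero in
$L^2$, and now $\nabla_x\phi\cdot\nabla_vg\in L^2$. Then mollify in $x$, which commutes with
$\partial_t+v\cdot\nabla_x$ and reduces \eqref{ident} to the usual parabolic identities.

Let $w$ be a weight. Put $\tilde w=w$ if it is polynomial, and $\tilde w=we^{-q\phi/2}$ if
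$w=e^{q|v|^2/4}$. In the second case $\T_\phi\tilde w=0$, so in both cases
$(\partial_t+\T_\phi)\ln\tilde w$ is bounded. For $g=\tilde wu$, Lemmas \ref{coef} and \ref{forms}
and Young's inequality give
\begin{equation}\label{garding}
\tfrac d{dt}\|g\|^2+c[g]_\lambda^2\le C\Lambda\|g\|^2+C[wS]_{\lambda,*}^2 .
\end{equation}
Here there are two options. If we use Lemma \ref{forms}(iii) for both drifts, then $\Lambda=1$
and $C$ depends on $\lambda$. If $\lambda\le1$ and we use (iv) for the drift of $Q_\lambda$, then
$\Lambda=1+\|\langle v\rangle^3F'\|^2_{H^3_xH^1_v}$ and $c,C$ do not depend on $\lambda$.

With the first option, the same computation shows that the weak formulation for $e^{-Ct}g$, with
$C$ large, is coercive on $C_c^\infty([0,T)\times\mathbf T^3\times\mathbf R^3)$ for the norm
$\|z\|_{\mathcal V}+\|z(0)\|$. Lions' form of the Lax-Milgram theorem \cite{L} requires only this
coercivity, and continuity in $g\in\mathcal V$ for each test function. It yields a solution
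$g\in\mathcal V$, as in \cite{D}. By \eqref{ident}, any such solution obeys \eqref{garding}. Taking
$w=1$ gives uniqueness. When $S=0$, $g^-$ also obeys \eqref{garding}, which gives positivity.

\textbf{Step 2 (derivatives).} For $|\alpha|=k\ge1$, the function $\partial_x^\alpha u$ solves the
same equation with source $\partial^\alpha_xS+S_\alpha$, where $S_\alpha$ collects the commutators.
By \eqref{leib}, \eqref{gap}, Lemma \ref{forms}, and \eqref{div} for the force term,
\[
[w_kS_\alpha]_{\lambda,*}^2\le C\sum_{|\alpha'|<k}
\big([w_{|\alpha'|}\partial_x^{\alpha'}u]_\lambda^2+\Lambda\|w_{|\alpha'|}\partial_x^{\alpha'}u\|^2\big).
\]
Only lower derivatives appear on the right. So \eqref{linest} follows by induction on $k$ from
\eqref{garding} with $w=w_k$ and Gr\"onwall's inequality. The differentiation is justified by the
same estimate for difference quotients.
\end{proof}

From now on, a \emph{solution} of \eqref{VPL} is a weak solution with
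$0\le F_\pm\in C_t\mathfrak E\cap L^2_t\mathfrak D$ and $n_\pm>0$.

\begin{proposition}\label{lwp}
Fix $\eps\le1$, and let $0\le F_{\pm,in}\in\mathfrak E$ have positive densities and equal masses.
Then \eqref{VPL} has a unique solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, there is
no $K$ for which both $F_\pm$ are $K$-admissible on $[0,T^*)$. If
$\|F_{-,in}\|_{\mathbf q_2}<\infty$, then $F_-$ is continuous for $\|\cdot\|_{\mathbf q_2}$ and
$[F_-]_{\mathbf q_2,1/\eps}\in L^2_{loc}([0,T^*))$.
\end{proposition}

\begin{proof}
Constants here may depend on $\eps$ and the data. In particular, the norms $|\cdot|_\lambda$ for
$\lambda=1,\eps,1/\eps$ are equivalent. Let $\mathcal S$ be the set of nonnegative pairs
$\tilde F=(\tilde F_+,\tilde F_-)\in C([0,T];\mathfrak E')$ that stay within distance $r$ of the
data. For small $r$, they are all $K$-admissible with one $K$. Given $\tilde F\in\mathcal S$, let
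$\tilde\phi$ be the mean-free potential generated by the mean-free part of
$\tilde n_+-\tilde n_-$. Insert $\tilde\phi$ in \eqref{VPL}, and insert $\tilde F_\pm$ in the
first argument of each collision operator. Proposition \ref{linear}, with time rescaled for the
electrons, solves the resulting linear equations in the scale $\mathbf p$. Call the solution $F$.

We claim that, uniformly on $\mathcal S$,
\begin{equation}\label{small}
\sup_{[0,T]}\|F-F_{in}\|_{\mathbf p}^2+\int_0^T[F]_{\mathbf p,1}^2\,dt\to0\qquad\text{as }T\to0 .
\end{equation}
We compare with smooth data, in the spirit of \cite{BS}. For a pair $u_*\in C_c^\infty$, the
difference $F-u_*$ solves the same linear equations with a source bounded in terms of $u_*$. By
\eqref{linest}, the left side of \eqref{small} is at most
$C\|F_{in}-u_*\|_{\mathbf p}^2+C_{u_*}T$. The claim follows by density.

Hence $\tilde F\mapsto F$ maps $\mathcal S$ to itself for small $T$. The difference of two images
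$F,F'$ solves the linear equations for $F$, with zero data and with sources of the forms
$Q_\lambda(\tilde F-\tilde F',F')$ and $\nabla_x(\tilde\phi-\tilde\phi')\cdot\nabla_vF'$. By
\eqref{linest} in the scale $\mathbf p'$, together with \eqref{div}, \eqref{Q} and \eqref{leib},
\[
\sup_{[0,T]}\|F-F'\|_{\mathbf p'}^2\le C\sup_{[0,T]}\|\tilde F-\tilde F'\|_{\mathbf p'}^2
\int_0^T[F']_{\mathbf p,1}^2\,dt .
\]
By \eqref{small}, the map is a contraction for small $T$. Its fixed point conserves both masses,
and so solves \eqref{VPL}. Any solution lies in $\mathcal S$ for a short time, which gives uniqueness.

If $F_\pm$ are $K$-admissible on a bounded interval $[0,T^*)$, Proposition \ref{linear} extends
them continuously in $\mathfrak E$ to $T^*$, and we can restart there. Lastly, the continuity
equations bound $\partial_tn_\pm$ in $L^2_x$, and hence $\partial_t\phi$ in $L^\infty$, on compact
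intervals. So Proposition \ref{linear} applies to $F_-$ in the scale $\mathbf q_2$.
\end{proof}

\section{Estimates on the ion distribution}\label{sec:ion}

In this section and the next, $(F_+,F_-)$ is a solution on $[0,T]$ with
$T\le\min(T_0,\kappa)$. We put $G=F_+-F_+^0$ and assume
\begin{equation}\label{boot}
\eps+d\le\kappa,\qquad\sup_{[0,T]}\big(\|G\|_{\mathfrak E'}+\mathscr E_2^{1/2}\big)\le\kappa .
\end{equation}
We will choose $\eta$ small in terms of $M$, and then $\kappa\le\eta$ small in terms of $M$ and
$\eta$. Unless indicated, constants depend only on $M$.

The maximum principle gives $\min n_+^0\le e^{\beta\phi^0}\le\max n^0_+$, and then elliptic
regularity gives $\|\phi^0\|_{H^4}\lesssim1$. By \eqref{boot}, for small $\kappa$ both $F_\pm$ are
$K$-admissible with $K=K(M)$, and $\|\nabla_x\phi\|_{H^3}\lesssim1$.

\subsection{The intermediary quantities}

Let $U=W-\iint\frac{|v|^2}2F_+$ be the energy of the electrons and the field, and let
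$U^0=W^0-\iint\frac{|v|^2}2F^0_+$. Define $\mathcal F:(0,\infty)\times H^4\to H^2\times\mathbf R$ by
\[
\mathcal F(\gamma,\psi)=\Big(e^{\gamma\psi}-\frac{\Delta\psi}{4\pi},\
\frac3{2\gamma}\int e^{\gamma\psi}+\frac1{8\pi}\|\nabla\psi\|^2\Big).
\]
By \eqref{ion}, $\mathcal F(\beta,\phi^0)=(n_+^0,U^0)$.

\begin{lemma}\label{inter}
There is an absolutely continuous curve $(\gamma,\psi)$ on $[0,T]$ with
$\mathcal F(\gamma,\psi)=(n_+,U)$ and
\begin{gather}
|\gamma-\beta|+\|\psi-\phi^0\|_{H^4}\lesssim\|G\|_{\mathfrak E'}+d,\qquad
|\gamma-\beta_{in}|+|\beta-\beta_{in}|\lesssim\kappa,\label{close}\\
|\dot\gamma|+\|\partial_t\psi\|_{H^4}\lesssim1+\|F_-\|_{L^2_xH^1_\xi}.\label{dot}
\end{gather}
\end{lemma}

\begin{proof}
We first invert $D\mathcal F$ at $(\gamma,\psi)=(\beta_{in},\phi^0_{in})$. Let
$\varrho=e^{\gamma\psi}$, which has integral one, and let $L=\gamma\varrho-\Delta/4\pi$. This is an
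isomorphism $H^4\to H^2$ with $\|L^{-1}\|\lesssim1$. The equation
$D\mathcal F\cdot(\gamma',\psi')=(n',U')$ reads
\[
\psi'=L^{-1}(n'-\gamma'\varrho\psi),\qquad
U'=-\frac{3\gamma'}{2\gamma^2}+\frac3{2\gamma}\int n'+\langle L\psi-\gamma\varrho\psi,\psi'\rangle .
\]
After substituting for $\psi'$, the coefficient of $-\gamma'$ is
\[
\frac3{2\gamma^2}+\langle\varrho\psi,\psi\rangle-\gamma\langle\varrho\psi,L^{-1}(\varrho\psi)\rangle
\ge\frac3{2\gamma^2},
\]
because $L\ge\gamma\varrho$ implies $L^{-1}\le(\gamma\varrho)^{-1}$. So $D\mathcal F$ has an inverse
of norm $O(1)$. The second derivative of $\mathcal F$ is $O(1)$ nearby. Hence $\mathcal F$ has a
smooth local inverse $\Theta$, with $\|D\Theta\|\lesssim1$, on a ball about $(n^0_{+,in},U^0_{in})$
whose radius depends only on $M$.

Testing the ion equation with $1$ and $|v|^2/2$ gives $\partial_tn_+=-\nabla_x\cdot\int vF_+dv$ and
\[
\dot U=\iint\big\{v\cdot\nabla_x\phi-\operatorname{tr}a_\eps[F_-]-(1+\eps^2)\,v\cdot b_\eps[F_-]\big\}F_+ .
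\]
By Lemma \ref{coef}, $\|\partial_tn_+\|_{H^2}+|\dot U|\lesssim1+\|F_-\|_{L^2_xH^1_\xi}$. The same
formulas without the terms in $F_-$ give $\|\partial_tn^0_+\|_{H^2}+|\dot U^0|\lesssim1$. Moreover,
$\|n_+-n_+^0\|_{H^2}+|U-U^0|\lesssim\|G\|_{\mathfrak E'}+d$. Thus $(n_+,U)$ and $(n_+^0,U^0)$ stay
within $O(\kappa)$ of the center of the ball. By continuity in time,
$(\beta,\phi^0)=\Theta(n_+^0,U^0)$. We set $(\gamma,\psi)=\Theta(n_+,U)$, and the estimates follow.
\end{proof}

Define
\[
\M=\mu_\gamma e^{\gamma\psi},\qquad f=F_--\M,\qquad
X_j=\|f\|_{\mathbf q_j}^2,\qquad D_j=[f]_{\mathbf q_j,1/\eps}^2 .
\]
For small $\kappa$ we have $\gamma,\beta\ge\frac34\beta_{in}$, while $q_3\le\frac54\beta_{in}$. So
$\M$ and $\M^0$ keep Gaussian decay after multiplication by the weights of $\mathbf q_j$, and
\eqref{close} gives
\begin{equation}\label{MM}
\|\M-\M^0\|_{\mathbf q_j}+[\M-\M^0]_{\mathbf q_j,1/\eps}\lesssim\|G\|_{\mathfrak E'}+d .
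\end{equation}
In particular, $X_1\le X_2\lesssim\kappa^2$.

When $\iint u=0$, let $\varphi_u$ be the mean-free solution of $\Delta\varphi_u=4\pi\rho_u$. The
first component of $\mathcal F(\gamma,\psi)=(n_+,U)$ says that $\Delta(\phi-\psi)=4\pi\rho_f$. Thus
$\iint f=0$. We fix the free additive constant in $\phi$ by setting $\phi=\psi+\varphi_f$. Then
$\|\phi\|_{H^4}\lesssim1$.

\subsection{Error estimate for the ion distribution}

\begin{proposition}\label{ionerr}
If $\int_0^TD_2\,dt\le1$, then
$\sup_{[0,T]}\|G\|_{\mathfrak E'}^2\lesssim\eps^2+d^2+\int_0^TD_2\,dt$.
\end{proposition}

\begin{proof}
Proposition \ref{linear} with $\lambda=1$ and $F=F'=F^0_+/2$ gives
$\int_0^T[F_+^0]_{\mathbf p,1}^2dt\lesssim1$. Since $\Phi(z)z=0$, we have
$b_\eps[\M]=-\gamma a_\eps[\M]v$. Therefore
\begin{gather*}
(\partial_t+\T_{-\phi})G=Q(F_+,G)+Q_\eps(F_-,G)+S,\qquad S=Q(G,F_+^0)+\nabla_v\cdot V,\\
V=a_\eps[F_-]\nabla_vF_+^0+\big\{\gamma a_\eps[\M]v-b_\eps[f]+\nabla_x(\phi-\phi^0)\big\}F_+^0 .
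\end{gather*}
By Lemma \ref{coef}, $|a_\eps[\,\cdot\,]|\lesssim\eps\|\cdot\|_{L^2_5}$ and
$|b_\eps[\,\cdot\,]|\lesssim\|\cdot\|_{H^1}$. We also have
\[
\|\langle\xi\rangle^3f\|_{H^3_xH^1_\xi}\lesssim D_2^{1/2},\qquad
\|\phi-\phi^0\|_{H^4}\lesssim\|G\|_{\mathfrak E'}+d+D_2^{1/2}.
\]
The scale $\mathbf p$ exceeds $\mathbf p'$ by $\langle v\rangle^5$. This covers the loss of
$\langle v\rangle^{3/2}$ in each of \eqref{hardy} and \eqref{div}. So \eqref{Q} and \eqref{leib} give
\[
[S]_{\mathbf p',\eps,*}\lesssim(1+[F_+^0]_{\mathbf p,1})(\|G\|_{\mathfrak E'}+d+\eps)+D_2^{1/2}.
\]
Our hypothesis bounds $\int_0^T\|\langle\xi\rangle^3F_-\|^2_{H^3_xH^1_\xi}dt$. Hence \eqref{linest}
holds for $G$ on each interval $[0,t]$, uniformly in $\eps$. Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Estimates on the electron distribution}\label{sec:el}

\subsection{Stability of the Maxwellian}

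\begin{proposition}\label{stab}
One can choose $\eta$ and $\kappa$, depending only on $M$, so that \eqref{boot} implies
\begin{gather}
\eps\sup_{[0,T]}X_2+\int_0^TD_2\,dt\lesssim\eps X_2(0)+\eps^2,\label{stab1}\\
X_1(t)\lesssim(X_2(0)+\eps)e^{-c(t/\eps)^{2/3}}+\eps^{5/3}t^{1/3}.\label{stab2}
\end{gather}
\end{proposition}

\subsection{Setup}

In this section $[\,\cdot\,]=[\,\cdot\,]_{1/\eps}$ and $[\,\cdot\,]_*=[\,\cdot\,]_{1/\eps,*}$. Put
\[
A=a_{1/\eps}[F_+],\quad B=b_{1/\eps}[F_+],\quad H=\frac{|\xi|^2}2-\phi,\quad
\ell(u)=\iint Hu,\quad\theta=\eps\|\partial_t\phi\|_{L^\infty_x}.
\]
Then $A\sim\sigma_{1/\eps}$ by Lemma \ref{coef}, and $\T_\phi H=0$. The second component of
$\mathcal F(\gamma,\psi)=(n_+,U)$ says that
$\iint\frac{|\xi|^2}2f=\frac1{8\pi}(\|\nabla\psi\|^2-\|\nabla\phi\|^2)$. Substituting
$\psi=\phi-\varphi_f$, we find that $\ell(f)$ is quadratic in $f$:
\begin{equation}\label{ell}
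\ell(f)=\frac1{8\pi}\|\nabla\varphi_f\|^2 .
\end{equation}
Next, $\eps\partial_t\rho_f=-\nabla_x\cdot\int\xi f\,d\xi-\eps\partial_te^{\gamma\psi}$. By
\eqref{dot} and $H^2\subset L^\infty$,
\begin{equation}\label{theta}
\theta\lesssim\eps+D_1^{1/2}.
\end{equation}

We use the following result \cite{DL,G02}. Let $\mathcal P$ be the orthogonal projection in
$L^2(d\xi/\mu_q)$ onto $\mu_q\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}$. The operator
$u\mapsto Q(\mu_q,u)+Q(u,\mu_q)$ is symmetric in this space, and
\begin{equation}\label{guo}
-\int\{Q(\mu_q,u)+Q(u,\mu_q)\}\frac u{\mu_q}\,d\xi\gtrsim|e^{q|\xi|^2/4}(u-\mathcal Pu)|_1^2 .
\end{equation}
It is stated in \cite{G02} for $q=2$. By dilation, it holds uniformly for $q$ in compact subsets of
$(0,\infty)$.

\subsection{The linear estimate}

Fix $q\in[q_1,q_3]$. Let $w=e^{q|\xi|^2/4}$ and $N=\mu_qe^{q\phi}$, so that $N\sim w^{-2}$ and
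$\T_\phi N=0$. Define
\[
\mathcal Lu=-Q(N,u)-Q(u,N)-\nabla_\xi\cdot\big(NA\nabla_\xi(u/N)\big).
\]

\begin{lemma}\label{hypo}
Suppose that $\iint u=0$, $wu\in C_tL^2$, $[wu]+[wS]_*\in L^2_t$, and
\begin{equation}\label{model}
\eps\partial_tu+\T_\phi u+\nabla_x\varphi_u\cdot\nabla_\xi N+\mathcal Lu=S .
\end{equation}
Then there is an absolutely continuous function $Y\sim\|wu\|^2$ such that
\[
\eps\dot Y+c[wu]^2\le C\big([wS]_*^2+\ell(u)^2+\theta\|wu\|^2\big).
\]
The constants depend only on $M$.
\end{lemma}

\begin{proof}
Write $u=u_0+u_1$, where $u_0$ is the orthogonal projection of $u$ onto
$N\operatorname{span}\{1,H\}$ in $L^2(d\xi/N)$. In this space $\mathcal L$ is symmetric and
nonnegative, and $\int\mathcal Lu\,d\xi=0$. Put $\mathcal D=\iint(\mathcal Lu)\,u/N$.

\textbf{Step 1 (dissipation).} We claim that
\begin{equation}\label{micro}
[wu_1]_1^2\lesssim\mathcal D,\qquad[wu]^2\lesssim\mathcal D+\|wu_0\|^2 .
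\end{equation}
By \eqref{guo},
\[
\mathcal D\gtrsim[w(u-\mathcal Pu)]_1^2+\iint N\sigma_{1/\eps}\nabla_\xi(u/N)\cdot\nabla_\xi(u/N).
\]
Lemma \ref{coef} gives $\sigma_{1/\eps}y\cdot y\gtrsim|\xi\times y|^2$ for $|\xi|\le1$. Hence both
$\xi\times\nabla_\xi(u/N)$ and $\xi\times\nabla_\xi((u-\mathcal Pu)/N)$ are $O(\mathcal D^{1/2})$ in
$L^2(\mathbf T^3\times B_1)$. Now $\mathcal Pu=u_0+(\mathsf b\cdot\xi)N$ for some $\mathsf b(t,x)$,
and $u_0$ is radial. So the difference of these two fields is $\xi\times\mathsf b$. Thus
$\|\mathsf b\|^2\lesssim\mathcal D$, which proves the first bound. The second follows from the
first, \eqref{sig}, and the identity $\nabla_\xi(wu)=wN\nabla_\xi(u/N)-\frac q2\xi wu$.

\textbf{Step 2 (energy).} Let $h=u/N-q\varphi_u$. Then \eqref{model} reads
$\eps\partial_tu+N\T_\phi h+\mathcal Lu=S$, and
\[
Y_0:=\iint uh=\iint\frac{u^2}N+\frac q{4\pi}\|\nabla\varphi_u\|^2\sim\|wu\|^2 .
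\]
We test the equation with $h$, which is justified by \eqref{ident} for $u/\sqrt N$. The transport
term vanishes, and we get
\begin{equation}\label{energy}
\frac\eps2\dot Y_0+\mathcal D=\iint Sh-\frac{q\eps}2\iint\partial_t\phi\,\frac{u^2}N
\le C[wS]_*[wu]+C\theta\|wu\|^2 .
\end{equation}

\textbf{Step 3 (macroscopic estimate).} Define $m=(m_0,m_1)(t,x)$ by
$u_0/N-q\varphi_u=m_0+m_1H$. Since $\T_\phi H=0$,
\begin{equation}\label{macro}
\eps\partial_tu+N\xi\cdot(\nabla_xm_0+H\nabla_xm_1)=\mathcal R:=S-\mathcal Lu-\T_\phi u_1 .
\end{equation}
For each polynomial $p(\xi)$,
\[
\Big\|\int p\,\mathcal R\,d\xi\Big\|_{H^{-1}_x}\lesssim_p r:=[wS]_*+\mathcal D^{1/2}.
\]
For the term $\mathcal Lu$, this is the Cauchy-Schwarz inequality for the form of $\mathcal L$,
together with $|A|\lesssim|\xi|^{-1}$. For $\T_\phi u_1$ it follows from \eqref{micro}.

Choose $p_0,p_1\in\operatorname{span}\{1,H\}$ with $\frac13\int|\xi|^2Np_kH^l\,d\xi=\delta_{kl}$ for
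$k,l\in\{0,1\}$. Put $J_k=\int\xi p_ku\,d\xi$. By parity, $u_0$ does not contribute to $J_k$. So
\[
\|J\|\lesssim\mathcal D^{1/2},\qquad\|J\|\lesssim\|wu\|,\qquad\|m\|\lesssim\|wu_0\|\lesssim\|wu\|.
\]
The coefficients of $p_k$ are smooth functions of $\phi$. So are the coefficients that express
$m_0+q\varphi_u$ and $m_1$ in terms of $\int u\,d\xi$ and $\int|\xi|^2u\,d\xi$. All these
coefficients are bounded in $W^{1,\infty}_x$, so they act boundedly on $H^{-1}_x$, and their
derivatives $\eps\partial_t$ are $O(\theta)$. Take the moments of \eqref{macro} against $\xi p_k$,
and against $1$ and $|\xi|^2$. For the last two, the term containing $\nabla_xm$ drops out by parity.
We obtain
\[
\|\eps\partial_tJ_k+\nabla_xm_k\|_{H^{-1}}+\|\eps\partial_tm_k\|_{H^{-1}}\lesssim r+\theta\|wu\|.
\]
Let $\bar m=\int m\,dx$, $\tilde m=m-\bar m$ and
$\mathcal I=\sum_k\int J_k\cdot\nabla_x(-\Delta_x)^{-1}\tilde m_k\,dx$. Then
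$|\mathcal I|\lesssim\|wu\|^2$, and
$\eps\dot{\mathcal I}+\|\tilde m\|^2\le C(r+\theta\|wu\|)(\|\tilde m\|+\|J\|)$. Therefore
\begin{equation}\label{I}
\eps\dot{\mathcal I}+\tfrac12\|\tilde m\|^2\le C\big([wS]_*^2+\mathcal D+\theta\|wu\|^2\big).
\end{equation}

\textbf{Step 4 (the averages).} We have $\rho_{u_0}=\rho_u$, $\iint u_0=0$ and $\ell(u_0)=\ell(u)$. Hence
\[
\iint\frac{u_0^2}N+\frac q{4\pi}\|\nabla\varphi_u\|^2=\iint u_0(m_0+m_1H)
=\iint u_0(\tilde m_0+\tilde m_1H)+\bar m_1\ell(u).
\]
This gives $\|wu_0\|\lesssim\|\tilde m\|+|\ell(u)|$. By \eqref{micro},
$[wu]^2\lesssim\mathcal D+\|\tilde m\|^2+\ell(u)^2$. The lemma now follows from \eqref{energy},
\eqref{I} and Young's inequality, with $Y=Y_0+\nu\mathcal I$ and $\nu>0$ small.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{sum}
For suitable $\eta$ and all small $\kappa$, there are absolutely continuous functions
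$Y_j\sim X_j$ such that
\begin{equation}\label{ode}
\eps\dot Y_j+cD_j\le C\eps^2+C(\eps+D_1^{1/2})Y_j,\qquad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\T_\psi\M=0$ and $Q(\M,\M)=0$, we have
$\eps\partial_tf+\xi\cdot\nabla_xf=\mathcal Af+S_0$, where
\begin{align*}
\mathcal Au&=-\nabla_x\phi\cdot\nabla_\xi u-\nabla_x\varphi_u\cdot\nabla_\xi\M
+Q(F_-,u)+Q(u,\M)+Q_{1/\eps}(F_+,u),\\
S_0&=-\nabla_\xi\cdot\big((\gamma A\xi+B)\M\big)-\eps\partial_t\M .
\end{align*}
Let $(w_k)$ be the scale $\mathbf q_j$. Fix $|\alpha|=k\le3$, and write $w=w_k=e^{q|\xi|^2/4}$. Then
$u=\partial_x^\alpha f$ solves \eqref{model} with $S=\partial_x^\alpha S_0+S_1+S_2$, where
\begin{align*}
S_1&=Q(F_--N,u)+Q(u,\M-N)-\nabla_x\varphi_u\cdot\nabla_\xi(\M-N)-\nabla_\xi\cdot\big((qA\xi+B)u\big),\\
S_2&=\partial_x^\alpha(\mathcal Af)-\mathcal A\partial_x^\alpha f .
\end{align*}

The forcing is of size $\eps$. By Lemma \ref{forms}(ii), \eqref{leib} and \eqref{dot},
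\[
[w\partial_x^\alpha S_0]_*\lesssim\eps(1+D_j^{1/2}).
\]

The term $S_1$ is small. Indeed $|\gamma-q|+\|\phi-\psi\|_{L^\infty}\lesssim\eta$, by \eqref{close},
$X_2\lesssim\kappa^2$ and $\kappa\le\eta$. It follows that
\[
w|\M-N|+w|\nabla_\xi(\M-N)|\lesssim\eta e^{-c|\xi|^2},\qquad\|F_--N\|_{L^\infty_xL^2_5}\lesssim\eta .
\]
By \eqref{Q} and Lemma \ref{forms}(ii), $[wS_1]_*\lesssim(\eta+\eps)[wu]\lesssim\eta[wu]$. The
constant here, like those in Lemma \ref{hypo}, does not depend on $\eta$. We now fix $\eta=\eta(M)$
so small that $S_1$ is absorbed by the term $c[wu]^2$ in that lemma. From here on, constants may
depend on $\eta$.

The term $S_2$ is of lower order. By \eqref{leib}, \eqref{Q}, \eqref{div} and \eqref{gap},
\[
[wS_2]_*^2\lesssim\sum_{|\alpha'|<k}[w_{|\alpha'|}\partial_x^{\alpha'}f]^2 .
\]
For the force term we used $\langle\xi\rangle^{3/2}w_k\lesssim\langle\xi\rangle^{-1/2}w_{k-1}$.

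If $k\ge1$, then $|\ell(u)|=|\int\rho_f\,\partial_x^\alpha\phi\,dx|\lesssim[w_0f]$ is also of lower
order. If $k=0$, then \eqref{ell} gives $\ell(f)^2\lesssim\kappa^2D_j$.

Let $Y^\alpha$ be the function given by Lemma \ref{hypo} for $\partial_x^\alpha f$. Put
$Y_j=\sum_\alpha\nu^{|\alpha|}Y^\alpha$, with $\nu=\nu(M)$ so small that the lower order terms are
absorbed. Then
\[
\eps\dot Y_j+cD_j\le C\big(\eps^2+(\eps^2+\kappa^2)D_j+\theta Y_j\big).
\]
Taking $\kappa$ small and using \eqref{theta} gives \eqref{ode}.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}

We use the fast time $\tau=t/\eps\in[0,T/\eps]$, and denote $d/d\tau$ by a prime. Let
$Y^*=\sup Y_2\lesssim\kappa^2$. Each weight of $\mathbf q_2$ exceeds the corresponding weight of
$\mathbf q_1$ by a factor of at least $e^{c|\xi|^2}$. By Cauchy-Schwarz,
$Y_1\lesssim(D_1Y_2)^{1/2}\lesssim\kappa D_1^{1/2}$. For small $\kappa$, \eqref{ode} therefore gives
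\begin{equation}\label{ode1}
Y_1'+cD_1\le C\eps^2 .
\end{equation}
Splitting the velocity integrals at $\langle\xi\rangle=R$ shows that
$Y_1\lesssim RD_1+e^{-cR^2}Y^*$ for every $R>0$. We insert this in \eqref{ode1} and integrate with
$R$ fixed, which gives
\[
Y_1(\tau)\lesssim(e^{-c\tau/R}+e^{-cR^2})Y^*+R\eps^2 .
\]
The choice $R=\tau^{1/3}$ yields
\begin{equation}\label{decay}
Y_1(\tau)\lesssim Y^*e^{-c\tau^{2/3}}+\eps^2\tau^{1/3}.
\end{equation}

Extend $D_1$ by zero beyond $T/\eps$. For $1\le\tau\le T/\eps$, \eqref{ode1} and \eqref{decay} give
$\int_\tau^{2\tau}D_1\lesssim e^{-c\tau^{2/3}}+\eps^2\tau$. Hence
\[
\int_\tau^{2\tau}D_1^{1/2}\lesssim\tau^{1/2}e^{-c\tau^{2/3}/2}+\eps\tau .
\]
Also $\int_0^1D_1\lesssim1$, by \eqref{ode1}. Summing over $\tau=2^n\le T/\eps$, we get
$\int_0^{T/\eps}(\eps+D_1^{1/2})\,d\tau\lesssim1$. Gr\"onwall's inequality for \eqref{ode} with
$j=2$ now gives
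\[
Y^*+\int_0^{T/\eps}D_2\,d\tau\lesssim Y_2(0)+\eps .
\]
This is \eqref{stab1}. Inserting it in \eqref{decay} gives \eqref{stab2}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $\eta$ and $\kappa$ as above. If $\delta_0$ is small, then \eqref{boot} holds at $t=0$ with
$\kappa/2$ in place of $\kappa$, and the initial densities are positive. Proposition \ref{lwp} gives
a maximal solution on $[0,T^*)$, along which $\|G\|_{\mathfrak E'}$ and $\mathscr E_2$ are continuous.

Suppose that \eqref{boot} holds on $[0,T]$, where $T\le\hat T$ and $T<T^*$. By \eqref{MM},
$X_2(0)\lesssim\mathscr E_{2,in}+d^2$. Proposition \ref{stab} then gives
\[
\sup_{[0,T]}X_2\lesssim\mathscr E_{2,in}+d^2+\eps,\qquad\int_0^TD_2\,dt\lesssim\Xi .
\]
For small $\delta_0$ the last integral is at most one. So Proposition \ref{ionerr} gives
$\sup_{[0,T]}\|G\|_{\mathfrak E'}^2\lesssim\Xi$. By \eqref{MM} again,
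\[
\mathscr E_j\lesssim X_j+\Xi,\qquad\mathscr D_2\lesssim D_2+\Xi .
\]
Together with \eqref{stab2}, these bounds prove \eqref{est1} and \eqref{est2} on $[0,T]$. They also
give $\|G\|_{\mathfrak E'}^2+\mathscr E_2\lesssim\delta_0$. Thus, for small $\delta_0=\delta_0(M)$,
\eqref{boot} holds on $[0,T]$ with $\kappa/2$ in place of $\kappa$.

By continuity, \eqref{boot} holds on all of $[0,\hat T]\cap[0,T^*)$. Both $F_\pm$ are
$K(M)$-admissible there, so $T^*>\hat T$ by Proposition \ref{lwp}. This proves \eqref{est1} and
\eqref{est2} on $[0,\hat T]$. Finally, $\Xi\lesssim\eps^2$ in case (i), and
$\Xi\le\eps^2+\eps\delta^2$ in case (ii). The bounds stated in these two cases follow.\qed

\end{document}
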